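\documentclass[preprint,12pt,3p,numbers,sort,compress]{elsarticle}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem*{Conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Fil}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\begin{frontmatter}
\title{Matrices over nil algebras and the length of a finite-dimensional associative algebra}
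\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an associative algebra of dimension $d$, and let $m$ be the largest degree of a minimal polynomial in $\A$. The bounds of Pappacena and Khrystik for the length $l(\A)$ have order $m(d/m)^{1/2}$. We replace the exponent $1/2$ by $o(1)$. If the ground field has more than $m$ elements, then $l(\A)\leq m\cdot 2^{O(\sqrt{\log h\log\log h})}$, where $h=\max\{16,d/m\}$. Moreover, $l(\A)<m^{1+1/k}(3\lceil\log_2 d\rceil)^{5k+5}$ for every positive integer $k$. We also construct algebras whose length is at least of order $m\log(d/m)$, so the factor $(d/m)^{o(1)}$ cannot be replaced by a constant.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

If a small algebra contains a long nonzero product, one expects it to contain a high nonzero power as well. The product itself may avoid cubes, so the power has to be sought among linear combinations of words. In this work we show that the exponent of such a power can be made almost as large as the number of factors in the product. This gives a new bound in the following problem.

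Let $\A$ be a finite-dimensional associative unital algebra over a field $\F$. For $\Ss\subseteq\A$, write $\LL_i(\Ss)$ for the span of the products of at most $i$ elements of $\Ss$, the empty product being $1$. If $\Ss$ generates $\A$, its {\em length} $l(\Ss)$ is the least $i$ with $\LL_i(\Ss)=\A$.

\begin{Definition}
The {\em length} $l(\A)$ is the maximum of $l(\Ss)$ over all generating sets $\Ss$ of $\A$. By $m(\A)$ we denote the largest degree of the minimal polynomial of an element of $\A$.
\end{Definition}

Put $d=\dim\A$ and $m=m(\A)$. All logarithms are to base $2$. In \cite{Pap}, Pappacena proves that $l(\A)=O(\sqrt{dm})$. In \cite{Kh}, Khrystik sharpens this to
$$l(\A)\leq\max\left\{k(m-1),\frac d{k+1}+k-1\right\}$$
for every $k$, provided that $|\F|>m$. The best choice of $k$ again gives the order $\sqrt{dm}$. Under the same hypothesis on the field, we prove that
$$l(\A)<m^{1+1/k}\bigl(3\lceil\log d\rceil\bigr)^{5k+5}\quad\text{for every $k\geq1$},\qquad\text{and}\qquad l(\A)\leq m\,(d/m)^{o(1)}$$
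as $d/m\to\infty$, uniformly in $m$. Thus an algebra whose dimension is polynomial in $m$ has length at most $m^{1+o(1)}$. The exponent $1$ is optimal, since $l(\F[x]/(x^m))=m-1$.

The proof in \cite{Kh} counts the factors of a single word. That method cannot go below $\sqrt d$ (Example \ref{ex:words}). We work instead with powers of matrices whose entries lie in a graded algebra associated with $\A$.

The paper is organized as follows. Section \ref{sec:local} fixes the notation for local algebras. In Section \ref{sec:few}, we show that a nonzero product depending on many parameters stays nonzero when most of the parameters are made equal. In Section \ref{sec:order}, we use this to prove a nilpotency theorem for graded algebras. Section \ref{sec:nil} deduces a bound for the nilpotency index of a nil algebra in terms of its dimension. Section \ref{sec:known} recalls the known bounds for the length. In Section \ref{sec:bound}, we prove the two estimates above (Theorem \ref{thm:main}). In Section \ref{sec:lower}, we construct algebras of length at least of order $m\log(d/m)$ (Theorem \ref{thm:lower}). Section \ref{sec:compare} compares the bounds and states what remains open. The main results are Theorems \ref{thm:nil}, \ref{thm:main} and \ref{thm:lower}.

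\section{Local algebras and generic matrices}\label{sec:local}

All algebras are finite-dimensional unless stated otherwise, and all modules are right modules. In Sections \ref{sec:local}--\ref{sec:nil} the field $\F$ is algebraically closed.

We call $\A$ {\em local} if $\A=\F\cdot1\oplus N$ for a nilpotent ideal $N$. In this case $m(\A)$ is the least $m$ such that $x^m=0$ for all $x\in N$. We write $\lambda(\A)$ for the largest $j$ with $N^j\neq0$, where $N^0=\A$.

Fix an integer $t\geq2$ that is not divisible by the characteristic of $\F$. For $a\geq1$, let $I_a$ be the ideal of $\A$ generated by the entries of all matrices $Z^a$ with $Z\in M_t(N)$. Ideals generated by powers are a classical tool for nil algebras, going back to Higman \cite{Hig}.

\begin{Lemma}\label{lem:ends}
Let $\A$ be local and $m=m(\A)$. Then $N^t\subseteq I_t$ and $I_{tm}=0$.
\end{Lemma}
\begin{proof}
Place $u_1,\dots,u_t\in N$ in the positions $(1,2),\dots,(t-1,t),(t,1)$ of a matrix $Z$, and zeros elsewhere. The $(1,1)$ entry of $Z^t$ is $u_1\cdots u_t$. This proves the first claim.

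Now let $Z\in M_t(N)$ be arbitrary, and let $z_1,\dots,z_t$ be central variables. Let $\Phi\in\A[z_1,\dots,z_t]$ be the sum of
$$z_{i_0}z_{i_1}\cdots z_{i_a}\,Z_{i_0i_1}\cdots Z_{i_{a-1}i_a}$$
over all $a\geq0$ and all sequences $i_0,\dots,i_a$ with prescribed first and last terms. Cutting each sequence at the occurrences of an index $i$, we obtain
$$\Phi=\alpha+\beta z_i\sum_{j\geq0}(z_ix)^j\beta',$$
where $\alpha,\beta,\beta',x$ do not involve $z_i$ and the coefficients of $x$ lie in $N$. Since $\F$ is infinite, $x^m=0$. So $\Phi$ has degree at most $m$ in each variable, and its homogeneous component of degree $tm+1$ vanishes. At $z_1=\dots=z_t=1$ this component is the prescribed entry of $Z^{tm}$.
\end{proof}

We need a convenient set of generators of $I_a$. Let $\Sigma$ be the cyclic shift matrix of order $t$, and let $\Delta=\operatorname{diag}(1,\zeta,\dots,\zeta^{t-1})$, where $\zeta$ is a primitive $t$-th root of unity. The matrices $\Sigma^i\Delta^j$, $0\leq i,j<t$, form a basis of $M_t(\F)$. They are invertible and commute up to nonzero scalars. Tensoring them with a basis of $N$ gives a basis of $M_t(N)=N\otimes M_t(\F)$. Let $X(c)$ be the matrix with coordinate vector $c$ in this basis. Then
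\begin{equation}\label{eq:generic}
X(c)^a=\sum_{|\mu|=a}c^\mu\,g_\mu\otimes\Pi_\mu,\qquad g_\mu\in N^a,\quad\Pi_\mu\in GL_t(\F),
\end{equation}
where $c^\mu$ runs over the monomials of degree $a$. Indeed, all terms containing a given monomial have proportional second tensor factors. Since $\F$ is infinite, $I_a$ is generated by the elements $g_\mu$ with $|\mu|=a$.

A graded unital algebra $\B=\bigoplus_{i\geq0}\B_i$ will be called {\em standard} if $\B_i\B_j=\B_{i+j}$ for all $i,j$. We do not require $\B_0=\F$.

\begin{Lemma}\label{lem:module}
Let $\B$ be standard and $\B_r\neq0$. Then the regular module has a graded quotient $H=H_0\oplus\dots\oplus H_r$ with $H_0\neq0$, such that $s\B_j\neq0$ whenever $0\neq s\in H_i$ and $i+j\leq r$.
\end{Lemma}
\begin{proof}
Factor out the right ideal spanned by the components $\B_i$ with $i>r$ and by the elements $b\in\B_i$, $i\leq r$, such that $b\B_{r-i}=0$. Then $H_r=\B_r$, and the image of $1$ is nonzero. If $0\neq s\in H_i$, then $s\B_j\B_{r-i-j}=s\B_{r-i}\neq0$.
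\end{proof}

\section{Products with few distinct parameters}\label{sec:few}

The proof of the next lemma combines familiar ideas. The rank of a cut is used as by Nisan \cite{Nis}, the diagonal submatrix is of the kind found in the set-pair method of Bollob\'as \cite{Bol}, and the halving recursion resembles that of Forbes and Shpilka \cite{FS}.

\begin{Lemma}\label{lem:few}
Let $H$ be a $\B$-module with $\dim H\leq2^D$, where $D$ is a positive integer. Let $s\in H$, $\varphi\in H^*$, and let $b_1,\dots,b_n\colon\Omega\to\B$ be polynomial maps on a finite-dimensional vector space $\Omega$. Suppose that
$$\varphi\bigl(s\,b_1(c_1)\cdots b_n(c_n)\bigr)\neq0$$
for some $c_1,\dots,c_n\in\Omega$. Then this also holds for a sequence $c_1,\dots,c_n$ that takes at most $1+D\lceil\log n\rceil$ distinct values.
\end{Lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$, $n'=\lceil n/2\rceil$ and $\chi=1+D(\lceil\log n\rceil-1)$. Apply the induction hypothesis to the first $n'$ factors, with the remaining factors absorbed into the functional. Then apply it to the remaining factors, with the new first factors absorbed into the vector. We obtain a map $\kappa\colon\{1,\dots,n\}\to\{1,\dots,\chi\}$ such that the polynomial
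$$\Phi(\alpha,\beta)=\varphi\Bigl(s\prod_{i\leq n'}b_i(\alpha_{\kappa(i)})\prod_{i>n'}b_i(\beta_{\kappa(i)})\Bigr),\qquad\alpha,\beta\in\Omega^\chi,$$
is nonzero. It is the pairing of a vector in $H$ depending on $\alpha$ with a functional depending on $\beta$. Hence every matrix of values $\bigl(\Phi(\alpha^i,\beta^j)\bigr)_{i,j}$ has rank at most $2^D$.

For $T\subseteq\{1,\dots,\chi\}$, let $\Omega_T$ be the space of pairs $(\alpha,\beta)$ with $\alpha_i=\beta_i$ for all $i\notin T$. Choose an inclusion-minimal $T$ such that $\Phi$ does not vanish on $\Omega_T$. For $U\subseteq T$, let $(\alpha^U,\beta^U)$ be obtained from $(\alpha,\beta)$ by exchanging $\alpha_i$ and $\beta_i$ for all $i\in U$. Each such exchange is a linear automorphism of $\Omega_T$. So there is $(\alpha,\beta)\in\Omega_T$ with $\Phi(\alpha^U,\beta^U)\neq0$ for all $U\subseteq T$.

If $i$ belongs to exactly one of $U$ and $U'$, then $\alpha^U_i=\beta^{U'}_i$. In this case $(\alpha^U,\beta^{U'})\in\Omega_{T\setminus\{i\}}$, so $\Phi(\alpha^U,\beta^{U'})=0$. We have found a nonsingular diagonal matrix of values of order $2^{|T|}$, whence $|T|\leq D$. The pair $(\alpha,\beta)$ involves at most $\chi+|T|\leq1+D\lceil\log n\rceil$ distinct points of $\Omega$.
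\end{proof}

\section{A nilpotency theorem for graded algebras}\label{sec:order}

In this section $\B$ is a standard graded algebra with $\dim\B\leq2^D$, where $D$ is a positive integer. We are given a matrix
\begin{equation}\label{eq:Gamma}
\Gamma(c)=\sum_\mu c^\mu\,\gamma_\mu\otimes\Pi_\mu\in M_t(\B),\qquad\text{where}\quad\Pi_\mu\in GL_t(\F),\quad\B_1=\sum_\mu\B_0\gamma_\mu\B_0.
\end{equation}
The sum is taken over finitely many distinct monomials in the coordinates of $c\in\Omega$, and $\gamma_\mu\in\B_1$. We write $e_1,\dots,e_t$ for the standard unit rows and $\B_j^{\oplus t}$ for the space of columns with entries in $\B_j$.

Suppose that $\B_r\neq0$, and let $H$ be the module from Lemma \ref{lem:module}. For a subspace $V\subseteq H$, let $\delta_j(V)$ be the codimension of $\{b\in\B_j\mid Vb=0\}$ in $\B_j$. Consider the linear map
$$\Psi_{V,j}(c)\colon\B_j^{\oplus t}\to\Hom(V,H)^{\oplus t},\qquad y\mapsto\bigl(v\mapsto v\,e_a\Gamma(c)y\bigr)_{a=1}^t.$$
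Its {\em generic rank} is its rank over the field of rational functions $\F(c)$.

In the next lemma the invertibility of the matrices $\Pi_\mu$ provides a factor $t$ in the rank. This plays the role that division algebras play in the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}.

\begin{Lemma}\label{lem:descent}
Let $0\neq U\subseteq H_i$ be a subspace, where $i+D\leq r$. Then there are $j\in\{0,\dots,D-1\}$ and $u\in\B_{D-1-j}$ such that, for $V=Uu$, we have $\delta_{j+1}(V)\leq2^{j+1}$ and the generic rank of $\Psi_{V,j}$ is at least $t\,2^j$.
\end{Lemma}
\begin{proof}
We run a procedure that maintains the conditions
$$0\neq V=Uu,\qquad u\in\B_{D-1-j},\qquad\delta_{j+1}(V)\leq2^{j+1}.$$
They hold initially with $j=D-1$ and $u=1$.

By Lemma \ref{lem:module}, $V\B_1\neq0$. So there is $u'\in\B_0$ with $Vu'\gamma_\mu\neq0$ for some $\mu$. Replace $V$ by $Vu'$. This does not increase $\delta_{j+1}$, since $u'\B_{j+1}\subseteq\B_{j+1}$. Let $\mu$ be the lexicographically least exponent with $V\gamma_\mu\neq0$. If $\delta_j(V\gamma_\mu)<2^j$, replace $(V,j)$ by $(V\gamma_\mu,j-1)$ and repeat. This cannot happen for $j=0$, because $1\in\B_0$. Hence the procedure stops, and then $\delta_j(V\gamma_\mu)\geq2^j$.

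We have $\Psi_{V,j}(c)=\sum_\nu c^\nu\psi_\nu\otimes\Pi_\nu$, where $\psi_\nu\colon\B_j\to\Hom(V,H)$ sends $b$ to the map $v\mapsto v\gamma_\nu b$. The rank of $\psi_\nu$ is $\delta_j(V\gamma_\nu)$. The lexicographically first coefficient $\psi_\mu\otimes\Pi_\mu$ therefore has a nonzero minor of order $t\,2^j$. This minor is the lexicographically first coefficient of the corresponding minor of $\Psi_{V,j}(c)$, which is thus nonzero.
\end{proof}

\begin{Theorem}\label{thm:order}
Let $K$ be an integer with $1\leq K\leq3\cdot2^D$, and let $t\geq16KD^2$. Suppose that $(\Gamma(c)Y)^K=0$ for all $c\in\Omega$ and $Y\in M_t(\B)$. Then $\B_{8KD^4}=0$.
\end{Theorem}
\begin{proof}
Put $n=8KD^2$ and $r=nD^2$, so that $t\geq2n$. Assume that $\B_r\neq0$, and take $H$ as above. We shall construct matrices $Y_1,\dots,Y_K$ that give a nonzero product in only one order.

{\em Construction of a long product.} Let $0\neq s_0\in H_0$ and $U_0=\F s_0$. We define nonzero subspaces $U_i\subseteq H_{iD}$ step by step. At step $i$, apply Lemma \ref{lem:descent} to $U_{i-1}$. This gives a number $j=j_i$, called the {\em type} of the step, an element $u_i$, and the subspace $V_i=U_{i-1}u_i$. We then choose a column $y_i(c)\in\B_j^{\oplus t}\otimes\F[c]$ and an index $a_i$ such that
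\begin{align}
V_{i'}\,e_{a_{i'}}\Gamma(c)y_i(c)&=0\quad\text{for all $i'<i$ with $j_{i'}=j_i$},\label{eq:kill}\\
V_i\,e_{a_i}\Gamma(c)y_i(c)&\neq0,\label{eq:keep}
\end{align}
both understood as statements about polynomials in $c$. We stop as soon as some type has occurred $n$ times.

Let us check that the choice is possible. The element $e_{a_{i'}}\Gamma(c)y$ lies in $\B_{j+1}\otimes\F(c)$. So each $i'$ in \eqref{eq:kill} imposes at most $\delta_{j+1}(V_{i'})\leq2^{j+1}$ linear conditions on $y$ over $\F(c)$. There are fewer than $n$ such $i'$. Hence the solutions of \eqref{eq:kill} form a subspace of codimension less than $n\,2^{j+1}\leq t\,2^j$. By Lemma \ref{lem:descent}, this subspace is not contained in the kernel of $\Psi_{V_i,j}$. Choose a solution outside the kernel and clear its denominators.

Now put
$$b_i(c)=u_i\,e_{a_i}\Gamma(c)y_i(c)\in\B_D,$$
and let $U_i$ be the span of the subspaces $U_{i-1}b_i(c)$, $c\in\Omega$. It is nonzero by \eqref{eq:keep}. There are $D$ types, so we stop after some number $p\leq nD$ of steps. In particular $iD\leq r$ at every step, as Lemma \ref{lem:descent} requires. Since $U_p\neq0$, we have
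\begin{equation}\label{eq:long}
s_0\,b_1(c_1)\cdots b_p(c_p)\neq0
\end{equation}
for some $c_1,\dots,c_p\in\Omega$.

{\em Making the parameters equal.} Apply Lemma \ref{lem:few} to the $n$ steps of the most frequent type. The parameters at the other steps are kept fixed, and the corresponding factors are absorbed into their neighbours or into $s_0$. As $n\leq24D^2\,2^D\leq2^{7D}$, we may assume that the parameters at these $n$ steps take at most $1+7D^2\leq8D^2$ values. Thus \eqref{eq:long} holds with $c_{i_1}=\dots=c_{i_K}=c$ for some steps $i_1<\dots<i_K$ of the same type.

{\em Forcing the order.} Write $\Gamma=\Gamma(c)$. The left side of \eqref{eq:long} has the form
$$s\cdot e_{a_{i_1}}\Gamma y_{i_1}(c)\,v_1\cdot e_{a_{i_2}}\Gamma y_{i_2}(c)\,v_2\cdots e_{a_{i_K}}\Gamma y_{i_K}(c)\,v_K,$$
where $s\in V_{i_1}$ and $v_1,\dots,v_K\in\B$. Define $t\times t$ matrices
$$Y_k=y_{i_k}(c)\,v_k\,e_{a_{i_{k+1}}}\quad(k<K),\qquad Y_K=y_{i_K}(c)\,v_K\,e_1,$$
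and let $\xi=s\,e_{a_{i_1}}$, a row with entries in $H$. Then $\xi\,\Gamma Y_1\cdots\Gamma Y_K\neq0$. For each $k\leq K$, the row $\xi\,\Gamma Y_1\cdots\Gamma Y_{k-1}$ equals $s'e_{a_{i_k}}$, where $s'$ is the product of $s_0$, the first $i_k-1$ factors $b_i(c_i)$, and $u_{i_k}$. In particular, $s'\in V_{i_k}$. So \eqref{eq:kill} gives
$$\xi\,\Gamma Y_1\cdots\Gamma Y_{k-1}\,\Gamma Y_{k'}=0\qquad\text{for all $k'>k$}.$$
If a permutation $\sigma$ is not the identity and $k$ is the least point it moves, then $\sigma(k)>k$. Consequently
$$\sum_{\sigma\in S_K}\xi\,\Gamma Y_{\sigma(1)}\cdots\Gamma Y_{\sigma(K)}=\xi\,\Gamma Y_1\cdots\Gamma Y_K\neq0.$$
But the sum on the left is the coefficient of $\tau_1\cdots\tau_K$ in $\xi\bigl(\Gamma\sum_k\tau_kY_k\bigr)^K$, which vanishes for all scalars $\tau_k$. This is a contradiction.
\end{proof}

\section{Nilpotency index and dimension}\label{sec:nil}

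We return to a local algebra $\A=\F\cdot1\oplus N$ with $\dim\A\leq2^D$, and to the elements $g_\mu$ from \eqref{eq:generic}. Fix an integer $q\geq1$. A {\em $q$-product} is an expression
$$u_0g_{\mu_1}u_1\cdots g_{\mu_r}u_r,\qquad r\geq0,\quad u_i\in\A,\quad|\mu_i|\geq q.$$
Its {\em weight} is the pair $\bigl(\sum_i(|\mu_i|-q),\,r\bigr)$. We order weights lexicographically. Since $N$ is nilpotent, nonzero $q$-products have only finitely many weights. Let $(W(q),r(q))$ be the largest of them.

\begin{Lemma}\label{lem:r(q)}
Suppose that $I_P=0$, and put $K=\lceil P/q\rceil$. If $K\leq3\cdot2^D$ and $t\geq16KD^2$, then $r(q)<8KD^4$.
\end{Lemma}
\begin{proof}
For a pair $w$ of nonnegative integers, let $\Fil_w$ and $\Fil_w^+$ be the spans of the $q$-products of weight at least $w$ and of weight greater than $w$, respectively. This is a multiplicative filtration with $\Fil_{(0,0)}=\A$. So $\B=\bigoplus_w\Fil_w/\Fil_w^+$ is a bigraded algebra of dimension $\dim\A$. For $|\mu|\geq q$, let $\gamma_\mu$ be the class of $g_\mu$ in the component of bidegree $(|\mu|-q,1)$.

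Grade $\B$ by the second coordinate. Then $\B_0=\Fil_{(0,0)}/\Fil_{(0,0)}^+$, and $\B_r$ is spanned by the products $\bar u_0\gamma_{\mu_1}\bar u_1\cdots\gamma_{\mu_r}\bar u_r$ with $\bar u_i\in\B_0$. Hence $\B$ is standard, and
$$\Gamma(c)=\sum_{|\mu|\geq q}c^\mu\,\gamma_\mu\otimes\Pi_\mu$$
satisfies \eqref{eq:Gamma}. This matrix is the sum over $a\geq q$ of the classes of $X(c)^a$ in bidegree $(a-q,1)$. Also $\B_{r(q)}\neq0$, by the maximality of $(W(q),r(q))$. By Theorem \ref{thm:order}, it remains to prove that $(\Gamma(c)Y)^K=0$ for $Y\in M_t(\B)$.

Write $X=X(c)$. Let $n\geq Kq$ and $Z\in M_t(\A)$. For every scalar $\varepsilon$ we have $X+\varepsilon XZ\in M_t(N)$, so $(X+\varepsilon XZ)^n=0$ because $n\geq P$. Take the coefficient of $\varepsilon^{K-1}$ and multiply by $Z$ on the right:
\begin{equation}\label{eq:polar}
\sum_{\substack{a_1+\dots+a_K=n\\a_1,\dots,a_{K-1}\geq1,\ a_K\geq0}}X^{a_1}ZX^{a_2}Z\cdots X^{a_K}Z=0.
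\end{equation}
Decompose $Y=\sum_wY_w$ into bihomogeneous components, and lift each $Y_w$ to a matrix $Z_w$ with entries in $\Fil_w$. Substitute $Z=\sum_w\tau_wZ_w$ in \eqref{eq:polar} and take the coefficient of a monomial $\tau_{w_1}\cdots\tau_{w_K}$. Put
$$v=(n-Kq,\,K)+w_1+\dots+w_K.$$
The terms in which all $a_i\geq q$ have entries in $\Fil_v$. The other terms have entries in $\Fil_v^+$, since for them $\sum_i\max\{a_i-q,0\}>n-Kq$. Pass to $\Fil_v/\Fil_v^+$, and sum the resulting equalities over all monomials and all $n\geq Kq$. The sum is $(\Gamma(c)Y)^K=0$.
\end{proof}

\begin{Lemma}\label{lem:step}
Let $p\geq2$ and $1\leq Q\leq2^D$ be integers, and let $t\geq48QD^2$. Then $I_p^{\,96QD^5}\subseteq I_{Qp}$.
\end{Lemma}
\begin{proof}
Put $P=Qp$. Passing to $\A/I_P$, we may assume that $I_P=0$. Then $W(P)=0$.

Take a nonzero $q$-product of weight $(W(q),r(q))$, and absorb the factors $g_\mu$ with $|\mu|=q$ into the $u_i$. We get a nonzero $(q+1)$-product, which shows that $W(q+1)\geq W(q)-r(q)$.

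Let $q_0=\lfloor p/2\rfloor\geq p/3$. For $q_0\leq q<P$ we have $\lceil P/q\rceil\leq\min\{3Q,\,2P/q\}$, so Lemma \ref{lem:r(q)} applies. Since $P\leq2^{D+2}q_0$, the sum of $1/q$ over this range is at most $D+2\leq3D$. Therefore
$$W(q_0)\leq\sum_{q=q_0}^{P-1}r(q)<16PD^4\sum_{q=q_0}^{P-1}\frac1q\leq48PD^5.$$
If $I_p^{\,s}\neq0$, there is a nonzero $q_0$-product with $s$ factors $g_\mu$, each having $|\mu|=p$. Then $W(q_0)\geq s(p-q_0)\geq sp/2$, and so $s<96QD^5$.
\end{proof}

\begin{Theorem}\label{thm:nil}
Let $\A$ be a local algebra with $m(\A)\leq m$ and $\dim\A\leq d$, where $d\geq2$. Then, for every integer $k\geq1$,
$$\lambda(\A)<m^{1+1/k}\bigl(3\lceil\log d\rceil\bigr)^{5k+5}.$$
\end{Theorem}
\begin{proof}
We may assume that $m=m(\A)\leq d$. Put $D=\lceil\log d\rceil$ and $Q=\lceil m^{1/k}\rceil\leq2^D$. Choose $t\in\{48QD^2,\,48QD^2+1\}$ not divisible by the characteristic. Lemma \ref{lem:ends} gives $N^t\subseteq I_t$ and $I_{tQ^k}\subseteq I_{tm}=0$. Applying Lemma \ref{lem:step} with $p=t,tQ,\dots,tQ^{k-1}$, we conclude that $N^{t(96QD^5)^k}=0$. Since $t\leq49QD^2$ and $Q\leq2m^{1/k}$,
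$$\lambda(\A)<98D^2\,(192D^5)^k\,m^{1+1/k}\leq(3D)^{5k+5}\,m^{1+1/k}.\qedhere$$
\end{proof}

\begin{Corollary}\label{cor:E}
There is an absolute constant $C_0$ with the following property. Put $E(y)=2^{C_0\sqrt{\log y\log\log y}}$ for $y\geq16$. Then $\lambda(\A)\leq m(\A)E(y)$ for every local algebra $\A$ with $\dim\A\leq y$.
\end{Corollary}
\begin{proof}
Use Theorem \ref{thm:nil} with $k=\lceil\sqrt{\log y/\log\log y}\,\rceil$, and note that $m(\A)^{1/k}\leq y^{1/k}$.
\end{proof}

For graded algebras, the dimension in this corollary can be replaced by the ratio $d/m$.

\begin{Theorem}\label{thm:ratio}
There is an absolute constant $C$ with the following property. Let $\B$ be a standard graded algebra with $\B_0=\F$, $\dim\B=d$ and $m(\B)\leq m$. Put $h=\max\{16,d/m\}$. Then
$$\lambda(\B)\leq m\cdot2^{C\sqrt{\log h\log\log h}}.$$
\end{Theorem}
\begin{proof}
Increasing $h$ only affects the constant $C$ if $h$ is bounded. So we may assume that $h\geq d/m$ and that $h$ exceeds a sufficiently large absolute constant. Put $L=\lambda(\B)$ and $E=E(h^7)$. It is enough to prove that $L\leq16mE$. We may assume that $L>m$, and then $d<hL$.

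Let $w=\lceil h^2\rceil$. If $L\leq16w$, then $d\leq h^7$ and Corollary \ref{cor:E} applies. So let $L>16w$. Take the module $H$ from Lemma \ref{lem:module} with $r=L$. For $s\in H$, let $\nu(s)$ be the least degree of a nonzero component of $s$, with $\nu(0)=\infty$.

The segment $[0,L/4]$ contains at least $L/(8w)$ disjoint intervals of $w$ consecutive integers. For one of them, say $\{i,\dots,i+w-1\}$, the module $H'=H_{\geq i}/H_{\geq i+w}$ has dimension at most $8wd/L\leq16h^3$. Let $\B'$ be the algebra of operators induced by $\B$ on $H'$. It is local, $\dim\B'\leq256h^6\leq h^7$, and $\lambda(\B')\geq w-1$. Put $p=m(\B')-1$. As $h$ is large, Corollary \ref{cor:E} gives
$$p\geq\frac w{2E}\geq4h.$$
By the definition of $p$, there are $x\in\B_{\geq1}$ and a homogeneous $s\in H$ such that $\nu(s)\leq L/4$ and $\nu(sx^p)\leq\nu(s)+w$.

Put $\theta=2w/p\leq4E$. We claim that $\theta m>L/4$, which gives $L<16mE$. Assume the contrary. Let $a_0$ be the largest $a\geq0$ at which $\nu(sx^a)-\theta a$ attains its minimum, and put $\nu_0=\nu(sx^{a_0})$. Comparison with $a=p$ shows that
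$$\nu(s)\leq\nu_0\leq\nu(s)+\theta a_0-w.$$
Hence $a_0\geq w/\theta=p/2$. Also $a_0<m$, so $\nu_0\leq L/2$. By Lemma \ref{lem:module}, for each integer $j\in[0,L/2]$ there is $u_j\in\B_j$ with $\nu(sx^{a_0}u_j)=\nu_0+j$.

Order the pairs $(a,e)$ of nonnegative integers by increasing $e-\theta a$, and break ties by decreasing $a$. For $y\in\B$, consider the first pair $(a,e)$ such that $sx^ay$ has a nonzero component of degree $e$. For $y=x^bu_j$ with $0\leq b\leq a_0$, this pair is $(a_0-b,\,\nu_0+j)$, by the choice of $a_0$ and $u_j$. Distinct $(b,j)$ give distinct pairs, so the elements $x^bu_j$ are linearly independent. Thus $d\geq(p/2)(L/2)\geq hL$, a contradiction.
\end{proof}

\section{Known bounds for the length}\label{sec:known}

From now on $\F$ is an arbitrary field, $d=\dim\A$ and $m=m(\A)>1$. The results in this section are recalled for comparison and are not used in our proofs. For general algebras, the following two bounds are available.

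\begin{Proposition}[{\cite[Corollary 3.2]{Pap}}]\label{prop:pap}
We have $l(\A)<m\sqrt{\dfrac{2d}{m-1}+\dfrac14}+\dfrac m2-2$.
\end{Proposition}

\begin{Proposition}[\cite{Kh}]\label{prop:kh}
If $|\F|>m$, then $l(\A)\leq\max\left\{k(m-1),\dfrac d{k+1}+k-1\right\}$ for every positive integer $k$.
\end{Proposition}

Much more is known for special classes. Markova found a sharp bound for commutative algebras, which has the following consequence.

\begin{Proposition}[\cite{Mar}]\label{prop:mar}
If $\A$ is commutative, then $l(\A)\leq(m-1)\lceil\log_md\rceil$.
\end{Proposition}

For the matrix algebra $M_n(\F)$ we have $d=n^2$ and $m=n$. Paz \cite{Paz} conjectured that its length is $2n-2$. Shitov \cite{Shi} proved the bound $2n\log n+4n-4$, which was refined by Sprung \cite{Spr}. Recently, Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} obtained the linear bound $(3/\sqrt2)n-2$.

Finally, Razmyslov \cite{Raz} proved that in characteristic zero a non-unital algebra $N$ with the identity $x^m=0$ satisfies $N^{m^2}=0$. Goel \cite{Goel} lowered the exponent to $m^2-2$ for $m\geq3$. Together with Lemma \ref{lem:graded} below, Razmyslov's theorem gives $l(\A)<m^2$ in characteristic zero.

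\section{An almost linear upper bound for the length}\label{sec:bound}

Two lemmas reduce the general case to Section \ref{sec:nil}. The first one is the only place where the hypothesis $|\F|>m$ is used.

\begin{Lemma}\label{lem:field}
Let $m=m(\A)$ and $|\F|>m$. Then $m(\A\otimes\Fb)\leq m$.
\end{Lemma}
\begin{proof}
The condition $1\wedge x\wedge\dots\wedge x^m=0$ is polynomial in $x$. This settles the case of an infinite field. Let $|\F|=q<\infty$.

By the Wedderburn--Malcev theorem, $\A$ is the direct sum of its radical and a subalgebra that is a product of matrix algebras over finite fields. The diagonal matrices in this subalgebra form a product of fields $E=\prod_jE_j$. Put $d_j=[E_j:\F]$. The centralizer of $E$ in $\A$ is $C=\prod_j(E_j\oplus N_j)$, where $N_j\subseteq\rad\A$ is a nilpotent $E_j$-algebra. Let $k_j$ be the least $k\geq1$ such that $x^k=0$ identically on $N_j\otimes_{E_j}\Fb$. It does not depend on the embedding of $E_j$ in $\Fb$. A nonzero polynomial of degree less than $q$ does not vanish identically over $E_j$. So there is $n_j\in N_j$ whose nilpotency index $k_j'$ is at least $\min\{k_j,q\}$.

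We choose generators $s_j$ of the fields $E_j$ over $\F$ with pairwise distinct minimal polynomials $\pi_j$. Suppose that $s_1,\dots,s_{j-1}$ have been chosen. The product $\pi_1\cdots\pi_{j-1}$ divides the minimal polynomial of $s_1+\dots+s_{j-1}$, so it has at most $m<q$ roots in $E_j$. The field $E_j$ has at least $q$ generators, since they can be shifted by elements of $\F$. Hence $s_j$ can be chosen.

The polynomials $\pi_j$ are separable, so the minimal polynomial of $\sum_j(s_j+n_j)$ is $\prod_j\pi_j^{k_j'}$. Thus $\sum_jd_j\min\{k_j,q\}\leq m<q$, and therefore $\sum_jd_jk_j\leq m$. The algebra $\overline C=C\otimes\Fb$ is a product of local algebras, of which $d_j$ correspond to the index $j$. It follows that $m(\overline C)\leq\sum_jd_jk_j\leq m$.

Put $\overline\A=\A\otimes\Fb$. Take $s\in E\otimes\Fb\cong\Fb\times\dots\times\Fb$ with distinct coordinates. The operator $x\mapsto[x,s]$ on $\overline\A$ is diagonalizable with kernel $\overline C$, so $\overline\A=\overline C+[\overline\A,s]$. Hence the map $\overline\A^{\times}\times\overline C\to\overline\A$, $(g,x)\mapsto gxg^{-1}$, has surjective differential at $(1,s)$, and its image is Zariski dense. The condition $1\wedge x\wedge\dots\wedge x^m=0$ holds on this image, and so on all of $\overline\A$.
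\end{proof}

\begin{Lemma}\label{lem:graded}
Let $\F$ be algebraically closed, let $\Ss$ generate $\A$, and put
$$\B=\bigoplus_{i\geq0}\LL_i(\Ss)/\LL_{i-1}(\Ss),\qquad\text{where }\LL_{-1}(\Ss)=0.$$
Then $\B$ is standard, $\B_0=\F$, $\dim\B=\dim\A$, $\lambda(\B)=l(\Ss)$ and $m(\B)\leq m(\A)$.
\end{Lemma}
\begin{proof}
Only the last claim needs a proof. The algebra $\mathcal R=\bigoplus_i\LL_i(\Ss)T^i\subseteq\A[T]$ is a free $\F[T]$-module of finite rank, and $\mathcal R/T\mathcal R=\B$. Lift $x\in\B_{\geq1}$ to $x(T)\in\mathcal R$, and put $m=m(\A)$. The elements $1,x(T),\dots,x(T)^m$ become linearly dependent in $\A$ at every value $T\in\F$. Hence they are dependent over $\F(T)$, and their exterior product over $\F[T]$ is zero. Reducing modulo $T$, we see that $1,x,\dots,x^m$ are dependent in $\B$. Since $x$ is nilpotent, $x^m=0$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\A$ be a finite-dimensional associative unital $\F$-algebra with $d=\dim\A$, $m=m(\A)>1$ and $|\F|>m$.
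\begin{itemize}
\item[\rm(a)] For every integer $k\geq1$,
$$l(\A)<m^{1+1/k}\bigl(3\lceil\log d\rceil\bigr)^{5k+5}.$$
\item[\rm(b)] With an absolute constant $C$ and $h=\max\{16,d/m\}$,
$$l(\A)\leq m\cdot2^{C\sqrt{\log h\log\log h}}.$$
\end{itemize}
For an arbitrary field $\F$, both bounds hold with $m(\A\otimes\Fb)$ in place of $m$.
\end{Theorem}
\begin{proof}
Let $\Ss$ generate $\A$. Extension of scalars preserves the dimensions of the spaces $\LL_i(\Ss)$, and hence preserves $l(\Ss)$. Apply Lemma \ref{lem:graded} to $\A\otimes\Fb$. We obtain a graded algebra $\B$ of dimension $d$ with $\lambda(\B)=l(\Ss)$ and $m(\B)\leq m(\A\otimes\Fb)$. If $|\F|>m$, then $m(\B)\leq m$ by Lemma \ref{lem:field}. Now (a) follows from Theorem \ref{thm:nil}, and (b) from Theorem \ref{thm:ratio}.
\end{proof}

\begin{Corollary}\label{cor:eps}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that $l(\A)\leq C_\varepsilon\,m^{1-\varepsilon}d^{\,\varepsilon}$ for all algebras as in Theorem \ref{thm:main}.
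\end{Corollary}
\begin{proof}
We have $d\geq m$, and the second factor in (b) is $O_\varepsilon(h^\varepsilon)$.
\end{proof}

\section{A lower bound}\label{sec:lower}

We now show that Corollary \ref{cor:eps} fails for $\varepsilon=0$, even when $d\leq m^2$. The starting point is Kuzmin's example \cite{Kuz} in the Nagata--Higman problem, which Domokos \cite{Dom} extended to all characteristics. We need a bound for its dimension, so we give a short direct treatment.

\begin{Lemma}\label{lem:kuzmin}
Let $n\geq2$ and $e=n(n+1)/2-1$. The free algebra $\F\langle a,b\rangle$, graded by word length, has a graded module $H=H_0\oplus\dots\oplus H_e$ with the following properties. It is generated by $H_0$, $\dim H_0=\dim H_e=1$, $\dim H\leq n2^n$, and $Hx^n=0$ for every $x\in\F\langle a,b\rangle$ without constant term.
\end{Lemma}
\begin{proof}
Identify the word $a^{i_1}ba^{i_2}b\cdots ba^{i_n}$ with the commutative monomial $\xi_1^{i_1}\cdots\xi_n^{i_n}$. For a polynomial $G$ in $\xi_1,\dots,\xi_n$, put $\Alt G=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma G$. Let $f(G)$ be the coefficient of $\xi_1^0\xi_2^1\cdots\xi_n^{n-1}$ in $\Alt G$. Extend $f$ to $\F\langle a,b\rangle$ by zero on the words in which $b$ does not occur exactly $n-1$ times. Then $f$ is nonzero and is supported on words of length $e$.

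The polynomial $\Alt G$ has no terms of degree less than $\binom n2$, and $\Alt$ commutes with multiplication by symmetric polynomials. Hence $f$ vanishes on the ideal $J$ generated by the symmetric polynomials without constant term.

Let $u,v$ be words, and let $x$ have no constant term. Write $x=\alpha(a)+y$, where every word in $y$ contains $b$. With a central variable $z$ and $\rho=(1-z\alpha(a))^{-1}$, we have
$$u(1-zx)^{-1}v=\sum_{r\geq0}z^r\,u\rho(y\rho)^rv.$$
Let $G\in\F[\xi_1,\dots,\xi_n][[z]]$ be the part of this series with exactly $n-1$ letters $b$. Any two factors $\rho$ are separated by a letter $b$. So $G$ is a finite linear combination of terms
$$z^r\,\xi^\beta\prod_{j\in U}\bigl(1-z\alpha(\xi_j)\bigr)^{-1},\qquad U\subseteq\{1,\dots,n\},\quad|U|=r+1.$$
Therefore $G\prod_{j=1}^n(1-z\alpha(\xi_j))$ is a polynomial in $z$ of degree at most $n-1$. It is congruent to $G$ modulo $J$, coefficient by coefficient. Applying $f$ to the coefficient of $z^n$, we get $f(ux^nv)=0$.

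Let $H$ be the quotient of $\F\langle a,b\rangle$ by the graded right ideal $\{g\mid f(gv)=0\text{ for all }v\}$. All the claims except the dimension bound are now clear. The class of a word $a^{i_1}b\cdots a^{i_r}ba^j$ is zero unless $i_1,\dots,i_r$ are distinct and all exponents are less than $n$. Up to sign, it depends only on $j$ and on the set $\{i_1,\dots,i_r\}$. Thus $\dim H\leq n2^n$.
\end{proof}

\begin{Theorem}\label{thm:lower}
Let $\F$ be any field, and let $2\leq n\leq m$ be integers. There is a two-generated $\F$-algebra $\A$ with
$$m(\A)\leq m,\qquad\dim\A\leq32^n\,m,\qquad l(\A)\geq\frac{mn}4-1.$$
\end{Theorem}
\begin{proof}
Take $H$ and $e$ from Lemma \ref{lem:kuzmin}, fix an isomorphism $H_e\cong H_0$, and put $R=\lfloor m/n\rfloor$. We join $R$ copies of $H$ end to end. Namely, let $\widetilde H=\bigoplus_{i=0}^{Re-1}\widetilde H_i$, where $\widetilde H_i$ is a copy of $H_{i\bmod e}$. The letters $a,b$ map $\widetilde H_i$ to $\widetilde H_{i+1}$ as they do in $H$, using the fixed isomorphism when $e$ divides $i+1$. They annihilate the last component. Let $\A$ be the graded algebra of operators on $\widetilde H$ generated by $1,a,b$.

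We have $\widetilde H_0\A_j=\widetilde H_j\neq0$ for $j<Re$. Since $e\geq n^2/2$ and $Rn\geq m/2$,
$$l(\A)\geq l(\{a,b\})=Re-1\geq mn/4-1.$$
The submodules $\widetilde H_{\geq ie}$ form a filtration with $R$ factors, each isomorphic to $H/H_e$. Hence $x^{Rn}=0$ for all $x\in\A_{\geq1}$, and $m(\A)\leq m$.

By periodicity, an element of $\A_j$ is determined by its restriction to $\bigoplus_{i<e}\widetilde H_i$. This restriction takes values in $\bigoplus_{i<e}\widetilde H_{i+j}$, and both spaces have dimension at most $n2^n$. So $\dim\A\leq Re\,n^24^n\leq m\,n^34^n\leq32^n\,m$.
\end{proof}

\begin{Corollary}\label{cor:lower}
Let $m\geq2$ and $d\geq2^{10}m$. Over any field there is an algebra $\A$ with $m(\A)\leq m$, $\dim\A\leq d$ and
$$l(\A)\geq\frac m4\min\left\{m,\left\lfloor\frac15\log\frac dm\right\rfloor\right\}-1.$$
\end{Corollary}
\begin{proof}
Take $n$ equal to the minimum in Theorem \ref{thm:lower}.
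\end{proof}

\section{Comparison of Theorem \ref{thm:main} with other bounds}\label{sec:compare}

For every $k\geq1$, the product of the two terms in Proposition \ref{prop:kh} is at least $(m-1)d/2$. So that bound is at least $\frac12m\sqrt{d/m}$, and the same is true of the bound in Proposition \ref{prop:pap}. The ratio of the bound in Theorem \ref{thm:main}(b) to either of them therefore tends to zero as $d/m\to\infty$, uniformly in $m$. For instance, if $d=m^\alpha$ with a fixed $\alpha>1$, the order $m^{(1+\alpha)/2}$ is replaced by $m^{1+o(1)}$. When $d/m$ is bounded, all three bounds are $O(m)$. We have not optimized the constants, and for small $d/m$ Proposition \ref{prop:kh} remains numerically better.

Theorem \ref{thm:main}(a) with $k=2$ is better than the characteristic zero bound $m^2$ as soon as $3\lceil\log d\rceil\leq m^{1/30}$. It also holds in every characteristic.

For commutative algebras and for $M_n(\F)$, the special bounds of Section \ref{sec:known} are better than Theorem \ref{thm:main}. They do not extend to all algebras. Indeed, Corollary \ref{cor:lower} gives algebras with $m(\A)\leq m$, $\dim\A\leq m^2$ and length at least of order $m\log m$. So Proposition \ref{prop:mar} fails without commutativity, even up to a constant factor. For the same reason, no general bound that is nondecreasing in $d$ and $m$ can yield a linear bound for $l(M_n(\F))$.

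It is shown in \cite{Kh} that Proposition \ref{prop:kh} remains valid for $l(\Ss)$ when $m$ only bounds the degrees of the words over $\Ss$. Theorem \ref{thm:main} has no such version.

\begin{Example}\label{ex:words}
Let $W$ be a cube-free word of length $L$, such as a prefix of the Thue--Morse word. Let $\A$ have the factors of $W$ as a basis. The product of two factors is their concatenation if this is again a factor, and is zero otherwise. Let $\Ss$ be the set of letters. Every nonempty word over $\Ss$ has cube zero. On the other hand, $l(\Ss)=L$ and $\dim\A\leq1+L(L+1)/2$.
\end{Example}

Theorems \ref{thm:main} and \ref{thm:lower} determine the optimal exponents of $m$ and $d$, but they leave a gap between the factors $\log(d/m)$ and $(d/m)^{o(1)}$. We expect the lower bound to be the right one.

\begin{Conjecture*}
There is an absolute constant $C$ such that $l(\A)\leq Cm\log(2d/m)$ for every algebra as in Theorem \ref{thm:main}.
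\end{Conjecture*}

We have not been able to prove this. Our argument loses a power of $\log d$ at each of the $k$ applications of Lemma \ref{lem:step}, and we do not know how to keep these losses from multiplying.

\end{document}
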